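\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lcb}{\operatorname{lcb}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
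\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{On the finiteness of local cohomology bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aberbach and Polstra asked when local cohomology bounds are finite.
We give a necessary and sufficient condition, valid for any finitely
generated module over a Noetherian ring, any sequence and any degree.
It determines the bound up to a factor which depends only on the length
of the sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative Noetherian ring, $M$ a finitely generated
$A$-module and $\bx = x_1, \dots, x_r$ a sequence in~$A$.
We write $\bx^j = x_1^j, \dots, x_r^j$.
The local cohomology module $H^i_\bx(M)$ is the direct limit of the Koszul
cohomology modules $H^i(\bx^j; M)$.
The \emph{local cohomology bound} $\lcb_i(\bx; M)$ is the least integer
$N \geq 0$ such that, for every $j \geq 1$, each element of $H^i(\bx^j; M)$
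which vanishes in $H^i_\bx(M)$ already vanishes in $H^i(\bx^{j+N}; M)$.
It is $\infty$ if there is no such integer.
Aberbach and Polstra introduced this number and raised the following
problem~\cite[Section~3]{AP}. It was raised again by Aberbach, Huneke and
Polstra~\cite[Section~3.2]{AHP}.

\begin{problem}
Determine when $\lcb_i(\bx; M)$ is finite.
\end{problem}

Those two papers use local cohomology bounds to compare the test ideal with
the big test ideal. They give upper bounds for particular modules and
suitably chosen parameters.
For parameters of a generalized Cohen-Macaulay module, finiteness belongs to
the older theory of standard systems of parameters; see~\cite{Trung}.

Let $\fb_s$ be the ideal generated by the products $x_{a_1} \cdots x_{a_s}$
with $a_1 < \dots < a_s$. Thus
$\bx A = \fb_1 \supset \fb_2 \supset \dots \supset \fb_{r+1} = 0$.
We solve the problem as follows.

\begin{thm} \label{thm:main}
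Assume that $\bx$ lies in the Jacobson radical of~$A$, let
$1 \leq i \leq r$, and put
$$
  D_s = \im \bigl( H^{i-s}_{\fb_s}(M) \to H^{i-s}_{\fb_{s+1}}(M) \bigr).
$$
Each of the following three conditions implies the other two\textup:
\begin{itemize}
\item[(1)] $\lcb_i(\bx; M)$ is finite\textup;
\item[(2)] $D_s$ is annihilated by a power of $\fb_s$ for
  $s = 1$, \dots, $i$\textup;
\item[(3)] $D_1$, \dots, $D_i$ are finitely generated.
\end{itemize}
\end{thm}

The hypotheses lose no generality.
Inverting the elements of $1 + \bx A$ does not change the modules
$H^i(\bx^j; M)$, and $\lcb_i(\bx; M) = 0$ if $i = 0$ or $i > r$.
We prove more precisely that $\lcb_i(\bx; M)$ and the exponents in~(2) bound
each other linearly, with constants depending only on~$r$
(Theorem~\ref{thm:quant}).
So in any family of modules the bounds have the same order of growth as
the largest of these exponents.

If $A$ is local and $M/\bx M$ has finite length, the finiteness of the
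bounds up to a given degree amounts to an inequality between depths and
dimensions (Theorem~\ref{thm:depth}).
This inequality fails for some system of parameters unless $M$ is
generalized Cohen-Macaulay.
In the last section we show that a multiplicative bound always survives:
the level $j + N$ can be replaced by $kj$, with one integer $k$ for all the
systems of parameters of~$M$.

\section{Preliminaries}

Modules other than $M$ need not be finitely generated.
Complexes have bounded cohomology and are regarded as objects of the derived
category. A module is \emph{$\fa$-torsion} if each of its elements is
annihilated by a power of the ideal~$\fa$.

For $B \subset \{1, \dots, r\}$, let $B'$ be the complement of~$B$, let
$\bx_B$ be the subsequence indexed by~$B$, and put
$x_B = \prod_{a \in B} x_a$.
We put $\fb_s = A$ for $s \leq 0$ and $\fb_s = 0$ for $s > r$.
If
$$
  b(\fq) = \#\{a \mid x_a \notin \fq\} \qquad (\fq \in \spec A),
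$$
then $V(\fb_s) = \{\fq \mid b(\fq) < s\}$ for every integer~$s$.
A $\fb_s$-torsion module is $\fb_{s+1}$-torsion, and it is zero if
$s \leq 0$.

The Koszul complex $K^\bullet(\bx^j)$ has a basis in degree $s$ indexed by
the sets $B$ with $\#B = s$.
The transition map $K^\bullet(\bx^j) \to K^\bullet(\bx^{j+n})$ multiplies
the component indexed by $B$ by~$x_B^n$.
The direct limit is the \v{C}ech complex, which computes $\RG_\bx$.
We denote the dual of $K^\bullet(\bx^j)$ by $K_\bullet(\bx^j)$, and we put
$H^p(\bx^j; Y) = H^p(K^\bullet(\bx^j) \otimes Y)$ for a complex~$Y$.

\begin{lem} \label{lem:first}
For any complex $Y$, the direct systems $H^p(\bx^j; \RG_\bx Y)$ and
$H^p(\bx^j; Y)$ are isomorphic.
If $H^t_\bx(Y) = 0$ for all $t < i$, then $H^{i-1}(\bx^j; Y) = 0$ and the
transition maps of the system $H^i(\bx^j; Y)$ are injective.
\end{lem}

\begin{proof}
The first assertion holds because $K^\bullet(\bx^j) \otimes Y$ has
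$\bx A$-torsion cohomology.
Under the hypothesis of the second, it gives $H^{i-1}(\bx^j; Y) = 0$ and
$H^i(\bx^j; Y) = H^0(\bx^j; H^i_\bx(Y))$.
The latter modules form an ascending chain in $H^i_\bx(Y)$.
\end{proof}

\begin{lem} \label{lem:vanish}
\textup{(1)} Let $Y$ be a complex such that $H^t_{\bx_{B'}}(Y) = 0$ whenever
$t + \#B < i$. Then $H^t_{\fb_s}(Y) = 0$ whenever $s + t \leq i$.

\textup{(2)} Let $u \geq 0$ and let $W$ be a $\fb_{s+u}$-torsion module.
Then $H^p_{\fb_s}(W) = 0$ for all $p > u$.
\end{lem}

\begin{proof}
Both assertions are trivial for $s \leq 0$.
If $\#B = s$, then $\fb_{s+1}$ and $\bx_{B'}$ generate the same ideal of
$A_{x_B}$. Hence, for $s \geq 0$ and an injective module~$E$, there is a
natural sequence
$$
  0 \to \Gamma_{\fb_s}(E) \to \Gamma_{\fb_{s+1}}(E) \to
  \bigoplus_{\#B = s} \Gamma_{\bx_{B'}}(E)_{x_B} \to 0.
$$
It is exact. Indeed, we may take $E$ to be the injective hull of $A/\fq$.
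Then the summand indexed by $B$ is $E$ if $B = \{a \mid x_a \notin \fq\}$
and is zero otherwise.
So every complex $Y$ has an exact triangle
\begin{equation} \label{eqn:strata}
  \RG_{\fb_s} Y \to \RG_{\fb_{s+1}} Y \to
  \bigoplus_{\#B = s} (\RG_{\bx_{B'}} Y)_{x_B} \to,
\end{equation}
and (1) follows by induction on~$s$.

We prove (2) by induction on~$u$. The case $u = 0$ is clear.
Let $p > u > 0$. Then $H^p_{\fb_{s+1}}(W) = 0$ by the induction hypothesis.
If $\#B = s$, the \v{C}ech complex exhibits $H^{p-1}_{\bx_{B'}}(W)_{x_B}$ as
a subquotient of a direct sum of modules $W_{x_C}$ with
$\#C = s + p - 1 \geq s + u$. These are zero.
Now \eqref{eqn:strata} gives $H^p_{\fb_s}(W) = 0$.
\end{proof}

Fix $i$ with $1 \leq i \leq r$.
The formula in Theorem~\ref{thm:main} defines $D_s$ for every integer~$s$.
This module is $\fb_s$-torsion, and it is zero unless $1 \leq s \leq i$.

\begin{dfn} \label{dfn:dec}
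An \emph{$i$-decomposition} of $M$ is an exact triangle
$M' \to M \to M'' \to$ such that
\begin{itemize}
\item[(a)] $H^t(M')$ is $\fb_{i-t}$-torsion for every $t$;
\item[(b)] $H^t_{\fb_s}(M'') = 0$ whenever $s + t \leq i$.
\end{itemize}
\end{dfn}

This is a truncation triangle for the $t$-structure attached to the
filtration $V(\fb_s)$ of $\spec A$. Its existence is a special case of a
known construction; see Kashiwara~\cite{Kashiwara}.
We prove all that we need about it.

\begin{prop} \label{prop:dec}
\textup{(1)} $M$ has an $i$-decomposition.

\textup{(2)} In any $i$-decomposition, $H^{i-s}(M') \cong D_s$ for
every~$s$.

\textup{(3)} If each $D_s$ is annihilated by a power of $\fb_s$, then each
$D_s$ is finitely generated.
\end{prop}

\begin{proof}
(1) We construct morphisms $M = M_{i+1} \to M_i \to \dots \to M_1$ such that
\begin{equation} \label{eqn:step}
  H^t_{\fb_u}(M_s) = 0 \quad \text{whenever $u \geq s$ and $u + t \leq i$}.
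\end{equation}
This holds for $s = i+1$, because then $t < 0$.
Suppose that $M_{s+1}$ is given.
Since $\RG_{\fb_s} = \RG_{\fb_s} \RG_{\fb_{s+1}}$, the complex
$\RG_{\fb_s} M_{s+1}$ has no cohomology below degree $i-s$, and
$W_s = H^{i-s}_{\fb_s}(M_{s+1})$ is a submodule of
$H^{i-s}_{\fb_{s+1}}(M_{s+1})$.
Let $M_s$ be the cone of the composite
$$
  W_s[s-i] \to \RG_{\fb_s} M_{s+1} \to M_{s+1}.
$$
Then \eqref{eqn:step} holds for $u = s$.
If $u > s$ and $u + t \leq i$, then $H^t_{\fb_u}(M_s)$ is the kernel of
$H^{t+1}(W_s[s-i]) \to H^{t+1}_{\fb_u}(M_{s+1})$.
The source of this map is zero unless $t + 1 = i - s$.
In that case $u = s+1$ and the map is injective.
This proves~\eqref{eqn:step}.

Put $M'' = M_1$ and complete $M \to M''$ to an exact triangle.
Then (b) holds.
By the octahedral axiom, $M'$ is an iterated extension of the complexes
$W_s[s-i]$. Since $W_s$ is $\fb_s$-torsion, (a) holds too.

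(2) Put $t = i - s$.
By (b), the map $H^t_{\fb_s}(M') \to H^t_{\fb_s}(M)$ is surjective and the
map $H^t_{\fb_{s+1}}(M') \to H^t_{\fb_{s+1}}(M)$ is injective. Hence
$$
  D_s \cong \im \bigl( H^t_{\fb_s}(M') \to H^t_{\fb_{s+1}}(M') \bigr).
$$
For $u \geq 1$, the module $H^{t-u}(M')$ is $\fb_{s+u}$-torsion.
Lemma~\ref{lem:vanish}~(2) therefore gives
$$
  H^p_{\fb_s}(\tau^{<t} M') = 0 \quad (p > t), \qquad
  H^p_{\fb_{s+1}}(\tau^{<t} M') = 0 \quad (p \geq t).
$$
Moreover
$H^t_{\fb_s}(\tau^{\geq t} M') = H^t_{\fb_{s+1}}(\tau^{\geq t} M')
= H^t(M')$ by~(a).
Thus $H^t_{\fb_s}(M') \to H^t(M')$ is surjective and
$H^t_{\fb_{s+1}}(M') \to H^t(M')$ is bijective. This proves~(2).

(3) Take an $i$-decomposition. We show by induction on $t$ that $H^t(M')$ is
finitely generated. By (2) it is zero unless $0 \leq t < i$.
For such a $t$, put $s = i - t$ and choose $n$ with $\fb_s^n H^t(M') = 0$.
The cone $Y$ of $\tau^{<t} M' \to M$ has finitely generated cohomology by
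the induction hypothesis, and there is an exact triangle
$\tau^{\geq t} M' \to Y \to M'' \to$.
By~(b), we have $\ext^p(A/\fb_s^n, M'') = 0$ for $p \leq t$. Therefore
$$
  H^t(M') = \ext^t(A/\fb_s^n, \tau^{\geq t} M') \cong \ext^t(A/\fb_s^n, Y),
$$
and the last module is finitely generated.
\end{proof}

To pass from annihilators to depths we shall use the annihilator theorem.
Faltings proved it for rings with a dualizing complex and for homomorphic
images of regular rings. The form below is due to Kawasaki.
The zero module has depth~$\infty$.

\begin{thm}[{\cite{Faltings}, \cite[Theorem~1.1]{Kawasaki}}]
\label{thm:ann}
Suppose that $A$ is universally catenary, that its local rings have
Cohen-Macaulay formal fibers, and that every $A$-algebra of finite type has
open Cohen-Macaulay locus. \textup(A complete local ring has these
properties.\textup)
Let $\fa$, $\fb$ be ideals, $W$ a finitely generated module and $n$ an
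integer.
Then a power of $\fb$ annihilates $H^t_\fa(W)$ for all $t < n$ if and only
if $\depth W_\fq + \height \fp/\fq \geq n$ for all primes
$\fq \notin V(\fb)$ and $\fp \in V(\fa + \fq)$.
\end{thm}

\section{The proof of Theorem~\ref{thm:main}}

We keep $1 \leq i \leq r$.
For $1 \leq s \leq i$, let $\nu_s$ be the least integer $n \geq 0$ such that
$x_B^n D_s = 0$ for all $B$ with $\#B = s$, or $\infty$ if there is none.
Condition (2) of Theorem~\ref{thm:main} says that every $\nu_s$ is finite.
It is equivalent to condition (3), by Proposition~\ref{prop:dec}~(3) and
because $D_s$ is $\fb_s$-torsion.
It remains to prove the estimate below.

\begin{thm} \label{thm:quant}
If $\bx$ lies in the Jacobson radical of $A$, then
$$
  3^{-r} \max\{\nu_1, \dots, \nu_i\} \leq \lcb_i(\bx; M)
  \leq \nu_1 + \dots + \nu_i.
$$
\end{thm}

The upper bound follows from Proposition~\ref{prop:dec} and the next lemma.
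The lemma builds on the observation, made in \cite[Section~3.3]{AHP}, that
transition maps vanish on a module annihilated by enough members of the
sequence.

\begin{lem} \label{lem:upper}
Let $M' \to M \to M'' \to$ be an exact triangle such that
$H^t_\bx(M'') = 0$ for $t < i$, and $H^t(M') = 0$ unless $0 \leq t < i$.
Let $n_1$, \dots, $n_i \geq 0$ be integers such that
$x_B^{n_s} H^{i-s}(M') = 0$ whenever $\#B = s$.
Then $\lcb_i(\bx; M) \leq n_1 + \dots + n_i$.
\end{lem}

\begin{proof}
Let $\eta \in H^i(\bx^j; M)$ vanish in the limit.
Its image in $H^i(\bx^j; M'')$ is zero by Lemma~\ref{lem:first}.
So $\eta$ comes from $H^i(\bx^j; M') = H^i(\bx^j; \tau^{\leq i-1} M')$.
For $1 \leq s \leq i$ there is an exact sequence of direct systems
$$
  H^i(\bx^l; \tau^{\leq i-s-1} M') \to H^i(\bx^l; \tau^{\leq i-s} M')
  \to H^s(\bx^l; H^{i-s}(M')).
$$
In the last system, the transition map from level $l$ to level $l + n_s$ is
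zero, even on cochains of degree~$s$.
Hence any class in the middle system lifts to the first one after $n_s$
steps. We apply this for $s = 1$, \dots, $i$ in turn.
Since $\tau^{\leq -1} M' = 0$, the class $\eta$ vanishes at level
$j + n_1 + \dots + n_i$.
\end{proof}

The lower bound is harder. The number $\lcb_i(\bx; M)$ concerns only one
degree, and only equal powers of the whole sequence.
The next lemma passes to higher degrees and to subsequences.

\begin{lem} \label{lem:divide}
Let $H$ be an $\bx A$-torsion module and $N \geq 0$ an integer.
Suppose that $H^1(\bx^j; H) \to H^1(\bx^{j+N}; H)$ is zero for every
$j \geq 1$. If $\#B = s$, then $x_B^{3^s N}$ annihilates $H^p(\bx_B^m; H)$
for all $m$, $p \geq 1$.
\end{lem}

\begin{proof}
The main point is a division property of~$H$.

\begin{claim}
Let $C \subset \{1, \dots, r\}$, $a \notin C$, $e = 3^{\#C} N$ and
$1 \leq m \leq j$.
Let $u \in H$ satisfy $x_b^m u = 0$ for $b \in C$ and $x_b^j u = 0$ for
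all~$b$. Then there is $v \in H$ such that
$$
  x_a^j v = (x_C x_a)^e u, \qquad
  x_b^m v = 0 \quad (b \in C), \qquad
  x_b^{j+e} v = 0 \quad (b \ne a).
$$
\end{claim}

We use induction on $\#C$. Let $C = \emptyset$.
The $1$-cochain whose $a$th component is $u$ and whose other components are
zero is a cocycle for $\bx^j$.
Its image at level $j + N$ is the coboundary of some $v_0 \in H$.
This means that $x_a^{j+N} v_0 = x_a^N u$ and that $x_b^{j+N} v_0 = 0$ for
$b \ne a$. We take $v = x_a^N v_0$.

Now let $C = C_0 \cup \{c\}$ with $c \notin C_0$, and put $f = e/3$.
The claim for $C_0$, the index $c$ and the element $u$ gives $v_1$ such that
$$
  x_c^j v_1 = x_C^f u, \qquad
  x_b^m v_1 = 0 \quad (b \in C_0), \qquad
  x_b^{j+f} v_1 = 0 \quad (b \ne c).
$$
Put $w = x_c^m v_1$. Then $x_c^j w = x_C^f x_c^m u = 0$, so that
$x_b^{j+f} w = 0$ for all~$b$.
We apply the claim to $C_0$, the index $a$ and the element $w$, with $j + f$
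in place of~$j$. It gives $v_2$ such that
$$
  x_a^{j+f} v_2 = (x_{C_0} x_a)^f w, \qquad
  x_b^m v_2 = 0 \quad (b \in C_0), \qquad
  x_b^{j+2f} v_2 = 0 \quad (b \ne a).
$$
Put $v = x_{C_0}^f x_a^{3f} x_c^{j+2f-m} v_2$.
Then $x_c^m v = 0$, and $v$ inherits the other vanishing conditions
from~$v_2$. Finally
$$
  x_a^j v = x_{C_0}^{2f} x_a^{3f} x_c^{j+2f-m} w
  = x_{C_0}^{2f} x_a^{3f} x_c^{2f} \cdot x_c^j v_1
  = (x_C x_a)^{3f} u.
$$
The claim is proved.

Since $H$ is $\bx A$-torsion, the claim applies to any
$u \in H^0(\bx_C^m; H)$ once $j$ is large enough. Hence
\begin{equation} \label{eqn:divide}
  (x_C x_a)^e H^0(\bx_C^m; H) \subset x_a^m H^0(\bx_C^m; H).
\end{equation}
We now prove the lemma by induction on $s$, the case $s = 0$ being trivial.
Write $B = C \cup \{a\}$ with $\#C = s - 1$. There is an exact sequence
$$
  H^{p-1}(\bx_C^m; H) / x_a^m H^{p-1}(\bx_C^m; H)
  \to H^p(\bx_B^m; H) \to H^p(\bx_C^m; H).
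$$
Both ends are annihilated by $x_B^{3^{s-1} N}$.
For the left end with $p = 1$ this is \eqref{eqn:divide}, and in the other
cases it is the induction hypothesis.
So the middle term is annihilated by $x_B^{2 \cdot 3^{s-1} N}$.
\end{proof}

From now on we put
$$
  T_i = \tau^{<i} \RG_\bx M, \qquad U_i = \tau^{\geq i} \RG_\bx M.
$$

\begin{lem} \label{lem:trunc}
Suppose that $\lcb_i(\bx; M) \leq N < \infty$.
If $\#B = s$, then $x_B^{3^s N}$ annihilates $H^p(\bx_B^m; T_i)$ for all
$m \geq 1$ and $p \geq i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:first} we have $H^{i-1}(\bx^j; U_i) = 0$, and so the
system $H^i(\bx^j; T_i)$ embeds in the system $H^i(\bx^j; M)$.
Its limit is $H^i_\bx(T_i) = H^i(T_i) = 0$. Therefore
\begin{equation} \label{eqn:zero}
  H^i(\bx^j; T_i) \to H^i(\bx^{j+N}; T_i)
  \quad \text{is zero for every $j \geq 1$}.
\end{equation}

We restrict scalars to $S = \mathbb Z[X_1, \dots, X_r]$, where $X_a$ acts
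as~$x_a$. This changes neither Koszul nor \v{C}ech complexes, and we go on
writing $x_a$ for~$X_a$.
Applying $\Gamma_\bx$ to an injective resolution of $M$ over~$S$, we
represent $\RG_\bx M$ by a complex $I^\bullet$ of $\bx S$-torsion injective
$S$-modules.
Let $H$ be the kernel of $I^{i-1} \to I^i$, and let $J$ be the complex
$I^0 \to \dots \to I^{i-2}$, which is zero if $i = 1$.
There is an exact triangle $H[1-i] \to T_i \to J \to$ over~$S$.

The sequence $\bx_B^m$ is regular on $S$, so an injective $S$-module has no
Koszul cohomology of positive degree with respect to it.
Hence $H^p(\bx_B^m; J) = 0$ for $p \geq i-1$, and
$$
  H^{p-i+1}(\bx_B^m; H) \cong H^p(\bx_B^m; T_i)
  \quad \text{for $p \geq i$}.
$$
These isomorphisms commute with the transition maps.
By \eqref{eqn:zero}, Lemma~\ref{lem:divide} applies to the $S$-module~$H$,
and it gives the assertion.
\end{proof}

We have to return from $\RG_\bx M$ to $M$ itself.
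Assume that $(A, \fm)$ is a complete local ring and that $\bx$ lies
in~$\fm$. Let $(-)^\vee$ be the Matlis dual, and put
$$
  \Phi Y = (\RG_\bx (Y^\vee))^\vee
$$
for a complex~$Y$. This is a covariant exact functor.
Since $M^\vee$ is $\fm$-torsion, we have $\Phi M = M^{\vee\vee} = M$.
The cone of $\RG_\bx M \to M$ is an iterated extension of shifts of the
modules $M_{x_B}$ with $B \ne \emptyset$.
The functor $\Phi$ kills each of these, because $x_B$ acts invertibly on its
dual. Thus $\Phi \RG_\bx M \cong M$, and we obtain an exact triangle
$\Phi T_i \to M \to \Phi U_i \to$.

\begin{prop} \label{prop:phi}
Let $(A, \fm)$ be a complete local ring and let $\bx$ lie in $\fm$.

\textup{(1)} The triangle $\Phi T_i \to M \to \Phi U_i \to$ satisfies
condition \textup{(b)} of Definition~\ref{dfn:dec}.

\textup{(2)} If $\lcb_i(\bx; M) \leq N < \infty$, then it is an
$i$-decomposition, and $x_B^{3^r N}$ annihilates $H^{i-s}(\Phi T_i)$
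whenever $\#B = s$.
\end{prop}

\begin{proof}
(1) The complex $K^\bullet(\bx_{B'}^m) \otimes \Phi U_i$ is the Matlis dual
of
$$
  K_\bullet(\bx_{B'}^m) \otimes \RG_{\bx_{B'}} \RG_{\bx_B} (U_i^\vee)
  \cong K_\bullet(\bx_{B'}^m) \otimes \RG_{\bx_B} (U_i^\vee).
$$
The complex $K_\bullet(\bx_{B'}^m)$ lies in cohomological degrees $\leq 0$,
and $U_i^\vee$ has no cohomology above degree $-i$.
So the right-hand side has no cohomology above degree $\#B - i$.
Hence $H^t(\bx_{B'}^m; \Phi U_i) = 0$ if $t + \#B < i$.
We take the limit over $m$ and apply Lemma~\ref{lem:vanish}~(1).

(2) Let $\#B = s$. By the self-duality of the Koszul complex,
$$
  H^p(\bx_B^m; T_i^\vee) \cong H^{s-p}(\bx_B^m; T_i)^\vee.
$$
For $p \leq s - i$, Lemma~\ref{lem:trunc} shows that $x_B^{3^s N}$
annihilates these modules. It therefore annihilates their direct limit
$H^p_{\bx_B}(T_i^\vee)$. In the spectral sequence
$$
  H^q_{\bx_{B'}}(H^p_{\bx_B}(T_i^\vee)) \Rightarrow H^{p+q}_\bx(T_i^\vee),
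$$
only $0 \leq q \leq r - s$ occurs.
So $H^{s-i}_\bx(T_i^\vee)$ is annihilated by $x_B^{(r-s+1) 3^s N}$, and so
is its dual $H^{i-s}(\Phi T_i)$. Note that $(r-s+1) 3^s \leq 3^r$.

This proves the last assertion, and also condition (a) for
$i - r \leq t < i$. For $t < i - r$, condition (a) is empty.
For $t \geq i$ we have $H^t(\Phi T_i) = 0$, since $T_i^\vee$, and hence
$\RG_\bx(T_i^\vee)$, has no cohomology below degree $1 - i$.
\end{proof}

We can now prove the lower bound in Theorem~\ref{thm:quant}.
Suppose that $N = \lcb_i(\bx; M)$ is finite.
Let $A^*$ be the completion of $A$ at a maximal ideal.
Its maximal ideal contains $\bx$ by hypothesis.
Koszul cohomology, local cohomology, kernels and images commute with flat
base change. Hence $\lcb_i(\bx; M \otimes A^*) \leq N$, and the modules
$D_s$ formed for $M \otimes A^*$ are the modules $D_s \otimes A^*$.
Propositions \ref{prop:phi}~(2) and \ref{prop:dec}~(2) give
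$x_B^{3^r N} (D_s \otimes A^*) = 0$ whenever $\#B = s$.
As the maximal ideal is arbitrary, $x_B^{3^r N} D_s = 0$.
Thus $\nu_s \leq 3^r N$, which proves Theorems \ref{thm:quant}
and~\ref{thm:main}.

If we let the sequence vary and keep the ideal fixed, we recover the
finiteness dimension of local cohomology.

\begin{cor} \label{cor:ideal}
Let $\fa$ be any ideal of $A$ and let $i \geq 1$.
Then $\lcb_i(\bx; M)$ is finite for every finite sequence $\bx$ generating
$\fa$ if and only if $H^t_\fa(M)$ is finitely generated for all $t < i$.
If $A$ is as in Theorem~\ref{thm:ann}, this happens if and only if
$\depth M_\fq + \height \fp/\fq \geq i$ for all primes $\fq \notin V(\fa)$
and $\fp \in V(\fa + \fq)$.
\end{cor}

\begin{proof}
For the first equivalence we may invert the elements of $1 + \fa$.
Suppose that $H^t_\fa(M)$ is finitely generated for $t < i$.
For a generating sequence of length $r \geq i$, we apply
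Lemma~\ref{lem:upper} to the morphism $T_i \to M$ and its cone.
For $r < i$ there is nothing to prove.

Conversely, let $\bx$ be obtained from a non-empty system of generators of
$\fa$ by listing each member $i$ times.
Then every $b(\fq)$ is a multiple of $i$, so that $V(\fb_s) = V(\fa)$ for
$1 \leq s \leq i$. Take an $i$-decomposition of~$M$.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:dec}, the cohomology of
$M'$ is finitely generated and $\fa$-torsion.
By (b), we have $H^t_\fa(M) \cong H^t_\fa(M') = H^t(M')$ for $t < i$.

The last assertion is Theorem~\ref{thm:ann} with $\fb = \fa$, because the
modules $H^t_\fa(M)$ with $t < i$ are all finitely generated exactly when a
power of $\fa$ annihilates all of them \cite[Proposition~9.1.2]{BS}.
\end{proof}

\section{Systems of parameters}

In this section $(A, \fm)$ is a complete local ring.
Completeness is harmless, since local cohomology bounds do not change under
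a faithfully flat extension. We put $\omega_l = H^l_\fm(M)^\vee$.
We use the following consequence of local duality: if $W$ is finitely
generated, then $H^t_\fm(W)^\vee$ is finitely generated and has dimension at
most~$t$.

\begin{thm} \label{thm:depth}
Let $\bx$ be a sequence in $\fm$ such that $M/\bx M$ has finite length, and
let $1 \leq n \leq r$.
Then $\lcb_1(\bx; M)$, \dots, $\lcb_n(\bx; M)$ are all finite if and only if
$$
  \depth (\omega_l)_\fq + \dim A/\fq \geq \#\{a \mid x_a \notin \fq\}
$$
for all $l < n$ and all $\fq \in \spec A$.
\end{thm}

\begin{proof}
The functors $H^t_\bx$ and $H^t_\fm$ agree on modules annihilated by the
annihilator of~$M$. In particular they agree on $M$ and on each $\omega_l$.
Put $T_0 = 0$ and $P_l = \Phi(H^l_\fm(M)[-l])$.
We have exact triangles $\Phi T_l \to \Phi T_{l+1} \to P_l \to$, and
$$
  H^{l-t}(P_l) = H^t_\fm(\omega_l)^\vee.
$$
Hence every $\Phi T_l$ has finitely generated cohomology.
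Consider the conditions
\begin{itemize}
\item[(a$_l$)] $H^u(\Phi T_l)$ is $\fb_{l-u}$-torsion for every $u$;
\item[(c$_l$)] for every $t \geq 0$, a power of $\fb_{t+1}$ annihilates
  $H^t_\fm(\omega_l)$.
\end{itemize}
Let $1 \leq i \leq r$.
If $\lcb_i(\bx; M)$ is finite, then (a$_i$) holds by
Proposition~\ref{prop:phi}~(2).
If (a$_i$) holds, then $\Phi T_i \to M \to \Phi U_i \to$ is an
$i$-decomposition by Proposition~\ref{prop:phi}~(1).
In that case the modules $D_s \cong H^{i-s}(\Phi T_i)$ are finitely
generated, and $\lcb_i(\bx; M)$ is finite by Theorem~\ref{thm:main}.

Condition (c$_l$) says that $H^u(P_l)$ is $\fb_{l+1-u}$-torsion for
every~$u$. If (a$_l$) holds, then both ends of the exact sequence
$$
  H^u(\Phi T_l) \to H^u(\Phi T_{l+1}) \to H^u(P_l) \to H^{u+1}(\Phi T_l)
$$
are $\fb_{l+1-u}$-torsion, and so (a$_{l+1}$) is equivalent to (c$_l$).
Since (a$_0$) is trivial, we have shown that
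\begin{equation} \label{eqn:cl}
  \text{$\lcb_1(\bx; M)$, \dots, $\lcb_n(\bx; M)$ are finite}
  \iff \text{(c$_l$) holds for all $l < n$}.
\end{equation}

The ideals $\fb_s$ decrease. So (c$_l$) holds if and only if, for every
$s \geq 1$, a power of $\fb_s$ annihilates $H^t_\fm(\omega_l)$ for all
$t < s$. By Theorem~\ref{thm:ann}, this means that
$\depth (\omega_l)_\fq + \dim A/\fq \geq s$ whenever $b(\fq) \geq s$.
\end{proof}

The choice of parameters in the next proof follows the pattern of Cuong's
$p$-standard systems of parameters~\cite{Cuong}.

\begin{cor} \label{cor:sop}
Let $d = \dim M > 0$.

\textup{(1)} $M$ has a system of parameters all of whose local cohomology
bounds are finite.

\textup{(2)} Every system of parameters of $M$ has this property if and only
if $M$ is generalized Cohen-Macaulay, that is, $\omega_l$ has finite length
for all $l < d$.
\end{cor}

\begin{proof}
(1) Let $\fa_t$ be the product of the annihilators of $H^t_\fm(\omega_l)$
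for $0 \leq l < d$. Then $\dim A/\fa_t \leq t$.
By prime avoidance we can choose $x_d$, $x_{d-1}$, \dots, $x_1$ in this
order so that $x_a \in \fm \fa_0 \cdots \fa_{a-1}$ and
$\dim M/(x_a, \dots, x_d)M = a - 1$.
Any $t+1$ distinct indices include one which exceeds~$t$.
Hence $\fb_{t+1} \subset \fa_t$, and \eqref{eqn:cl} applies with $n = d$.

(2) The inequality of Theorem~\ref{thm:depth} is trivial if $\fq = \fm$ or
if $(\omega_l)_\fq = 0$. This proves the sufficiency.
Conversely, suppose that $\omega_l$ has a minimal prime $\fq \ne \fm$ for
some $l < d$. By prime avoidance, $M$ has a system of parameters with no
member in~$\fq$. For this system the inequality reads $\dim A/\fq \geq d$,
which is false because $\dim \omega_l \leq l$.
\end{proof}

\begin{exm}
Let $A$ be the power series ring in $u$, $v$, $w$ over a field, and let
$M = (u, v)A$.
Then $\omega_0 = \omega_1 = 0$ and $\omega_2 \cong A/(u, v)$.
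By Theorem~\ref{thm:depth}, a system of parameters $\bx$ has finite
$\lcb_3(\bx; M)$ if and only if two of its members lie in $(u, v)$.
So the bound is finite for $u$, $v$, $w$ and infinite for $u + w$, $v$, $w$,
although these sequences generate the same ideal.
\end{exm}

\section{A uniform multiplicative bound}

Let $A$ be a discrete valuation ring with uniformizer $\pi$, and let
$\bx = \pi, \pi$.
The class of $1$ in $H^2(\bx^j; A) = A/\pi^j A$ first vanishes at
level~$2j$. We show that the delay is never worse than linear when
$M/\bx M$ has finite length, and that the slope can be chosen independently
of the sequence.

We need Huneke's uniform Artin-Rees theorem \cite[Theorem~4.12]{Huneke}.
It says that if $R$ is essentially of finite type over a Noetherian local
ring and $G \subset F$ are finitely generated $R$-modules, then there is an
integer $h$ such that $I^n F \cap G \subset I^{n-h} G$ for all ideals
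$I \subset R$ and all $n \geq h$.
We also use the known device of computing Koszul homology over a polynomial
ring; see, for example, \cite{Schenzel}.
We arrange it so that the complex stays fixed and only the ideal varies
with~$\bx$.

\begin{thm} \label{thm:uniform}
Let $(A, \fm)$ be a local ring and let $r \geq 1$.
There is an integer $k \geq 1$, depending only on $M$ and $r$, for which the
following holds.
If $\bx$ is a sequence of length $r$ in $\fm$ such that $M/\bx M$ has finite
length, then for all $i$ and $j$, each element of $H^i(\bx^j; M)$ which
vanishes in $H^i_\bx(M)$ vanishes in $H^i(\bx^{kj}; M)$.
\end{thm}

\begin{proof}
We may assume that $A$ is complete and that $0 \leq i \leq r$.
Since $\bx^j$ satisfies the same hypothesis as $\bx$, we may also assume
that $j = 1$.

The complex $(\RG_\fm M)^\vee$ has finitely generated homology.
Let $P_\bullet$ be a resolution of it by finitely generated free modules.
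Put $R = A[X_1, \dots, X_r]$ and
$F_\bullet = P_\bullet \otimes_A K_\bullet(X_1, \dots, X_r)$, where the
Koszul complex is formed over~$R$.
If each $X_a$ acts as zero on $P_\bullet$, then $F_\bullet \to P_\bullet$ is
a quasi-isomorphism of complexes of $R$-modules.
Let $\partial$ be the differential of $F_\bullet$.
By the uniform Artin-Rees theorem, there is $k \geq 1$ such that
\begin{equation} \label{eqn:uar}
  I^k F_{i-1} \cap \partial F_i \subset I \, \partial F_i
  \quad \text{for all ideals $I \subset R$ and all $0 \leq i \leq r$}.
\end{equation}

Now let $\bx$ be given. Put $y_a = X_a + x_a$ and $\by = y_1, \dots, y_r$.
The sequence $\by^l$ is regular on $R$, and it acts on $P_\bullet$ as
$\bx^l$. Since $\RG_\bx M = \RG_\fm M$, Lemma~\ref{lem:first} gives
isomorphisms of inverse systems
$$
  H^i(\bx^l; M)^\vee
  \cong H_i(K_\bullet(\bx^l) \otimes_A P_\bullet)
  \cong H_i(K_\bullet(\by^l) \otimes_R F_\bullet)
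  \cong H_i(F_\bullet / \by^l F_\bullet).
$$
The transition maps of the last system are induced by the projections.

Let $z \in F_i$ satisfy $\partial z \in \by^k F_{i-1}$.
By \eqref{eqn:uar} with $I = \by R$, there is $z' \in \by F_i$ such that
$\partial z = \partial z'$.
So $z$ is congruent modulo $\by F_i$ to a cycle of $F_\bullet$.
It follows that the image of $H_i(F_\bullet / \by^l F_\bullet)$ in
$H_i(F_\bullet / \by F_\bullet)$ equals the image of $H_i(F_\bullet)$ for
every $l \geq k$.
By Matlis duality, the kernel of $H^i(\bx; M) \to H^i(\bx^l; M)$ is the same
for all $l \geq k$.
The union of these kernels is the kernel of $H^i(\bx; M) \to H^i_\bx(M)$.
\end{proof}

The case $i = r = \dim M$ says that a single exponent computes the limit
closure of every parameter ideal.

\begin{cor}
Let $A$ be a local ring and $d = \dim M > 0$.
There is an integer $k \geq 1$ such that
$$
  \bigcup_{l \geq 1}
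  \bigl( (x_1^l, \dots, x_d^l) M :_M (x_1 \cdots x_d)^{l-1} \bigr)
  = (x_1^k, \dots, x_d^k) M :_M (x_1 \cdots x_d)^{k-1}
$$
for every system of parameters $x_1$, \dots, $x_d$ of $M$.
\end{cor}

\begin{proof}
We have $H^d(\bx^l; M) = M/\bx^l M$, and the transition map from level $1$
to level $l$ is the multiplication by $(x_1 \cdots x_d)^{l-1}$.
Apply Theorem~\ref{thm:uniform} with $j = 1$.
\end{proof}

\end{document}
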